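\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\fin}{\mathsf{fin}}

\begin{document}

\title{The Parameterized Complexity of Motion Planning for Several Robots:\\ Directed Graphs and Multiple Snakes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether several labeled robots can move from given initial positions to given final positions in a graph without colliding. Gupta, Sa'ar and Zehavi [2019] proved that this problem is fixed-parameter tractable (FPT) for one snake-like robot, and asked what happens with several mobile agents. For point robots on directed graphs, this is the solvability problem of {\em multi-agent pathfinding}, which is NP-complete even on acyclic graphs [Nebel, 2020]. Our main result is that it can be decided in time $f(k)\cdot n^{\OO(1)}$ for $k$ robots on {\em every} directed graph with $n$ vertices, with or without rotations. Towards this, we compute a set of strong components, of size bounded in terms of $k$, outside of which no robot ever has to wait. We also determine what happens for longer robots. On directed graphs, the problem is W[1]-hard already for snakes of size two. On undirected graphs, it is FPT with respect to the total size of the snakes.
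\end{abstract}

\section{Introduction}

The first question to ask about a group of robots that share an environment is whether they can reach their destinations at all. When the environment is a graph and each robot occupies one vertex, this is the solvability problem of {\em multi-agent pathfinding} (MAPF), also known as {\em pebble motion}. Kornhauser, Miller and Spirakis~\cite{KMS} solved it in polynomial time on undirected graphs. Their approach is group-theoretic and rests on the fact that every move can be undone.

Two common features of transport systems make moves irreversible. The first is one-way traffic. MAPF remains polynomial on strongly connected directed graphs~\cite{Botea,Ardizzoni,Nebel}, but Nebel~\cite{Nebel} showed that it is NP-complete on general directed graphs, and even on acyclic ones. To our knowledge, the best bound known for $k$ robots has been the $n^{\OO(k)}$ of a search through all configurations. Nearby problems give little reason for optimism. Finding $k$ disjoint paths is NP-hard for $k=2$ on directed graphs~\cite{FHW}, and is W[1]-hard on acyclic ones~\cite{Slivkins}.

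The second feature is a long vehicle that can only drive forward, such as a train or a convoy~\cite{Chen}. Such a vehicle is modeled by a {\em snake}, a path that advances its head and pulls its body along. Reachability is PSPACE-complete for a single snake~\cite{BO}. Gupta, Sa'ar and Zehavi~\cite{GSZ} proved that it is FPT with respect to the size of the snake, and put several mobile agents first among their directions for further research. Their algorithm exploits the fact that a position of a lone snake interacts only with the few vertices visited just before and just after it. This is no longer true for several robots, since a robot that stands still must be avoided by arbitrarily long routes of the others.

\subsection{Our Contribution and Methods}

We classify the problem, parameterized by the number of occupied vertices, in all of the following cases.

\begin{center}
\begin{tabular}{l|ll}
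 & point robots & snakes\\ \hline
undirected graphs & polynomial~\cite{KMS} & FPT (Theorem~\ref{thm:undirected})\\
directed graphs & FPT (Theorem~\ref{thm:main}) & W[1]-hard for size two (Theorem~\ref{thm:hard})
\end{tabular}
\end{center}

\noindent Both algorithms are deterministic and uniform. Their dependence on the parameter is computable but enormous, so they serve as classification results.

\medskip
\noindent{\bf FPT Algorithm on Directed Graphs.} Our main result is that MAPF solvability is FPT with respect to the number of robots, with no restriction on the directed graph. We first show that robots need to wait in only a bounded number of strong components. The difficulty is to find suitable ones. Given a set of known places, we sort all other places into types, according to how they are connected to the known places and which of these they separate. We add the earliest few places of each type, and repeat.

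If a solution waits only in places that this process misses, then each of them has substitutes from many rounds. Either many substitutes are mutually unreachable, and one of them is out of everybody's way, or the substitutes line up along a path, which can store a queue of robots. Ramsey's theorem lets us keep different queues in disjoint regions of the graph. We then replay the solution lazily: a robot stays in its queue until it has to pass a known place or is in the way of a robot that has to.

\medskip
\noindent{\bf Hardness for Snakes on Directed Graphs.} Our second result shows that the restriction to point robots is necessary. A snake of size two can be forced to stand on an arc between two tracks, where it blocks one vertex of each. This yields a reduction from {\sc Grid Tiling with $\le$}.

\medskip
\noindent{\bf FPT Algorithm for Snakes on Undirected Graphs.} Our last result extends the fixed-parameter tractability proved in~\cite{GSZ} from one snake to many. Solvability is monotone under a suitable minor relation, so there are finitely many minimal solvable instances. A doubling argument lets us compute a bound on their size.

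\subsection{Related Works in Parameterized Complexity}

The parameterized study of several robots has concentrated on optimization on undirected graphs, where solvability is easy. Eiben, Ganian and Kanj~\cite{EGK} gave FPT algorithms on rectangular grids. Fioravantes et al.~\cite{Fioravantes} showed that minimizing the makespan is W[1]-hard with respect to the number of robots. Deligkas et al.~\cite{Deligkas} and Molter and Zehavi~\cite{MZ} studied the total distance traveled. Closest to our Section~\ref{sec:undirected} is the work of Eiben, Ganian, Kanj and Ramanujan~\cite{EGKR}, who used rooted topological minors to minimize the number of sliding moves of point robots. Bousquet et al.~\cite{Bousquet} gave an FPT algorithm for routing labeled tokens that each move only once, in which case no waiting places have to be found. On the classical side, Wu and Grumbach~\cite{WG} handled one robot among unlabeled movable obstacles on acyclic and on strongly connected directed graphs.

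\section{Preliminaries}

\paragraph{Graphs.} We write $[t]=\{1,\dots,t\}$ and $n=|V(G)|$. Graphs have no loops, and an undirected edge stands for two opposite arcs. A {\em component} of a directed graph is a strongly connected component. In an acyclic graph, $u\preceq v$ means that there is a path from $u$ to $v$, and $u\prec v$ means that in addition $u\ne v$.

\paragraph{Motion Planning.} The following definition extends the one in~\cite{GSZ}.

\begin{definition}[{\bf Multi-Snake Game}]
A {\em snake} of size $s$ is a tuple $(v_1,\dots,v_s)$ of distinct vertices such that each $(v_{i+1},v_i)$ is an arc. Its {\em head} is $v_1$. A {\em configuration} is a tuple of vertex-disjoint snakes. A {\em move} replaces one snake $(v_1,\dots,v_s)$ by $(u,v_1,\dots,v_{s-1})$, where $(v_1,u)$ is an arc, provided that the result is a configuration. A {\em plan} is a possibly empty sequence of moves. In {\sc Multi-Snake Game}, we are given $\langle G,\init,\fin\rangle$ and ask for a plan from the configuration $\init$ to the configuration $\fin$. The parameter $k$ is the total size of the snakes.
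\end{definition}

{\sc Directed MAPF} is the case where all snakes have size one, and we then call them {\em agents}. It is often defined to allow also {\em rotations}, where agents that fill a directed cycle advance along it together. Section~\ref{sec:main} applies whether rotations are forbidden, allowed on cycles of length at least three, or allowed on all cycles. Other simultaneous moves can be serialized. In all variants, deleting an agent from a plan leaves a plan, because a rotation with a vacancy is a sequence of ordinary moves.

\begin{proposition}\label{prop:strong}
Let $C$ be strongly connected, and let rotations be forbidden.
\begin{enumerate}
\item An agent can be brought to an adjacent free vertex against the direction of the arc, so that all other agents end where they began~\cite{Ardizzoni,Nebel}.
\item Reachability between two configurations is decidable in polynomial time~\cite{KMS,Nebel}. So is the question whether a given agent can reach a given vertex from a given configuration~\cite{WG}.
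\end{enumerate}
\end{proposition}

We also use the standard fact~\cite{KMS} that the agents on a connected undirected graph can be brought, in some order, onto any vertex set of the right size.

\paragraph{Parameterized Complexity.} A problem is {\em FPT} if it can be solved in time $f(k)\cdot n^{\OO(1)}$ for a computable function $f$. W[1]-hard problems are believed not to be FPT. For these notions and the Exponential Time Hypothesis (ETH), see~\cite{Cygan}.

\section{FPT Algorithm for Point Robots on Directed Graphs}\label{sec:main}

In this section, we fix an instance of {\sc Directed MAPF} with $k$ agents. We first describe what can happen inside one component, and bound the number of components in which agents wait. We then prove a rerouting lemma for acyclic graphs, which is the heart of the algorithm.

\subsection{The States of a Component}

A {\em placement} in a component $C$ is an injective map from a subset of the agents to $V(C)$. Moves inside $C$ can be undone by Proposition~\ref{prop:strong}, and a rotation is undone by repeating it. So reachability inside $C$ is an equivalence relation on placements.

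\begin{definition}[{\bf State, Profile and Port}]
A {\em state} of $C$ is an equivalence class of placements. The {\em profile} of $u\in V(C)$ is the set of pairs $(p,\beta)$ such that some placement in the state $\beta$ puts the agent $p$ on $u$. A {\em port} of $C$ is a maximal set of vertices with the same profile.
\end{definition}

There are at most $\sum_j\binom kj j!\le 3\cdot k!$ states. Deleting $p$ from the placements in $\beta$ gives a well-defined state $\beta-p$. The pair $(p,\beta)$ is in the profile of $u$ exactly when $p$ can leave $C$ from $u$ in state $\beta$. This is also exactly when $p$ can enter at $u$ so as to turn $\beta-p$ into $\beta$. In both cases the agents in $C$ may first have to be rearranged.

\begin{lemma}\label{lem:states}
The states of $C$, the state of any given placement, and all profiles can be computed in time $k^{\OO(k)}n^{\OO(1)}$.
\end{lemma}

\begin{proof}
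Without rotations, list for each set of agents all of its placements on one fixed vertex set, and apply Proposition~\ref{prop:strong}. With rotations, every state is a union of rotation-free states, so we only need to find out which of these merge.

If the underlying graph of $C$ has a vertex of degree greater than $k$, then the agents can be put on the leaves of a star with a spare leaf and permuted at will, so there is nothing to merge. Otherwise, list the $k^{\OO(k)}n$ directed cycles $\Gamma$ of length at most $k$. The underlying graph of $C-V(\Gamma)$ has at most $k^2$ connected parts. Try all ways to fill $\Gamma$ with agents and to assign an ordered list of further agents to each part, placed on a fixed vertex set of that size. Merge the states before and after rotating $\Gamma$. This accounts for all rotations, since rearrangements within the parts are available both before and after a rotation.
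\end{proof}

\subsection{Plans that Stop in Few Components}

A component is {\em terminal} if it contains an initial or a final position. A plan {\em stops} in $C$ if $C$ is terminal, or if some agent moves while another agent is in $C$. Thus, all other components are crossed by one agent at a time, without interruption.

\begin{lemma}\label{lem:stops}
Every yes-instance has a plan that stops in at most $m:=9k\cdot k!$ components.
\end{lemma}

\begin{proof}
Fix a plan and a topological order $C_1,\dots,C_\nu$ of the components. For $0\le c\le\nu$, let $\pi_c$ list the agents that cross {\em cut $c$}, that is, move out of $C_1\cup\dots\cup C_c$, in the order in which they do so. There are at most $3\cdot k!$ possible lists.

Start with $c=0$. Let $c'\ge c$ be the largest index such that $\pi_{c'}=\pi_c$ and none of $C_{c+1},\dots,C_{c'}$ is terminal. If $c'<\nu$, {\em mark} $C_{c'+1}$ and repeat with $c=c'+1$. Two visited values of $c$ with no terminal component between them have different lists. So at most $(2k+1)\cdot3\cdot k!\le m$ components are marked, and they include all terminal ones.

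We rebuild the plan from left to right. Suppose that the moves that start in $C_1,\dots,C_c$ have been ordered so that they are legal when agents vanish upon crossing cut $c$, that the crossing order is $\pi_c$, and that unmarked components are crossed without interruption. To get from $c$ to $c'$, let each agent that crosses cut $c$ continue at once along its original walk until it has crossed cut $c'$. The components in between are otherwise empty, and the crossing order is $\pi_c=\pi_{c'}$.

To get from $c'$ to $c'+1$, consider the original moves that start in $C_{c'+1}$. Insert those made between the $t$-th and the next crossing of cut $c'$ directly after the $t$-th crossing, or at the beginning if $t=0$. The moves into, inside, out of and over $C_{c'+1}$ now occur in their original order. So they are legal and yield $\pi_{c'+1}$. Apart from those at the beginning, insertions directly follow a move that leaves all components treated so far. Hence they never interrupt the crossing of an unmarked component.
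\end{proof}

\subsection{The Acyclic Model}

Let $\FF$ be a family of components that includes the terminal ones. The next graph describes the traffic between the members of $\FF$.

\begin{definition}[{\bf Transit Graph}]
The acyclic graph $D_\FF$ consists of the following.
\begin{itemize}
\item A vertex, called a {\em link}, for every arc of $G$ between two components.
\item A vertex, called a {\em bay}, for every component $C\notin\FF$. It has arcs from the links entering $C$ and to the links leaving $C$.
\item Two {\em gates} for every port of a member of $\FF$. One is a source with arcs to the links that leave the port, and the other is a sink with arcs from the links that enter it.
\item A {\em bypass} arc from a link entering $C\notin\FF$ at $u$ to a link leaving $C$ at $w$, whenever an agent can get from $u$ to $w$ inside $C$ while a second agent, which may start anywhere else in $C$ and may move, remains in $C$.
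\end{itemize}
\end{definition}

Bypass arcs are found in polynomial time by a search over pairs of vertices. An interior bay of a path is {\em skippable} on that path if a bypass arc joins its two neighbors on the path.

\begin{definition}[{\bf Schedule}]
A {\em schedule} has a set of {\em travelers}. Each traveler $z$ has a path $P_z$ in $D_\FF$ from a source gate to a sink gate, which is cut at some bays into {\em slides}. The slides of all travelers are performed one at a time, in an order that respects each path. The bays at which some path is cut are the {\em stations}. The {\em log} lists the departures from source gates and the arrivals at sink gates in order, each with its traveler and its gate.
\begin{itemize}
\item The schedule is {\em collision-free} if no slide contains a bay at which another traveler is resting at that time.
\item It is {\em orderly} if no slide has a station in its interior, and whenever $y$ arrives at a station after $z$ and leaves it before $z$, that station is skippable on $P_y$.
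\end{itemize}
\end{definition}

Note that several travelers may share a station in an orderly schedule.

We now define the places where we want travelers to rest. Fix an integer $M$, and let $F$ consist of all gates and some bays. Write $u\to_F w$ if $u\ne w$ and there is a path from $u$ to $w$ with no interior vertex in $F$.

\begin{definition}[{\bf Type and Closure}]
The {\em type} of a bay $v\notin F$ over $F$ consists of the three sets
\[
\{u\in F: u\to_F v\},\qquad \{w\in F: v\to_F w\},\qquad \{(u,w)\in F^2: u\to_{F\cup\{v\}}w\}.
\]
Bays of the same type are {\em twins}. A bay $v$ is {\em minimal} if it has no twin $q$ with $q\to_F v$. A type, and each of its bays, is {\em wide} over $F$ if the type has more than $2M^2(|F|+1)$ minimal bays, and is {\em narrow} otherwise. The {\em closure} $\cl(F)$ is obtained by adding to $F$ all minimal bays of each narrow type and $2M^2(|F|+1)$ minimal bays of each wide type.
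\end{definition}

The closure can be computed in polynomial time, and its size is bounded in terms of $M$ and $|F|$. Outside $F$, the relation $\to_F$ is a strict partial order. This gives the following.

\begin{observation}\label{obs:closure}
If $v\notin\cl(F)$ is narrow over $F$, then it has a twin $q\in\cl(F)\setminus F$ with $q\to_F v$. Moreover, every path contains at most $|F|+1$ minimal bays of any one type.
\end{observation}

Let $Y_1$ be the set of gates, and let $Y_{i+1}=\cl(Y_i)$.

\begin{lemma}[{\bf Rerouting}]\label{lem:reroute}
There is a computable number $L=L(M)$ with the following property. If an orderly schedule has at most $M$ slides and no station in $Y_L$, then there is a collision-free schedule with the same log whose stations all lie in $Y_L$.
\end{lemma}

\subsection{Proof of the Rerouting Lemma}

We call the given schedule the {\em guide}. In this subsection, ``station'' always refers to the guide. There are at most $M$ travelers. We build the new schedule by simulating the slides of the guide one after the other.

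\paragraph{Hiding.} For now, we let a traveler {\em hide} at a bay $v$ between two of its slides. It then obstructs nobody. A resting traveler that does not hide is {\em visible}. Hiding is allowed if there is a set $F\in\{Y_1,\dots,Y_{L-1}\}$, the {\em witness}, such that
\begin{itemize}
\item $v$ is wide over $F$,
\item the first of the two slides starts in $F$ and the second ends in $F$, and
\item during both slides, all visible travelers rest in $F$.
\end{itemize}

\begin{lemma}\label{lem:unhide}
It suffices to construct the required schedule with at most $M$ hidings.
\end{lemma}

\begin{proof}
Consider a hiding of $z$ at $v$ with witness $F$. Choose $q$ uniformly at random among the $2M^2(|F|+1)$ minimal twins of $v$ in $\cl(F)$. Let $u$ and $w$ be the vertices of $F$ closest to $v$ on the path of $z$, before and after $v$. Then $u\to_Fq\to_Fw$. Reroute $z$ accordingly, and let it rest at $q$. The new parts avoid $F$, and hence all visible travelers.

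Make these choices independently for all hidings. The final path of a traveler $y\ne z$ does not depend on the choice of $q$. By Observation~\ref{obs:closure}, it contains $q$ with probability at most $1/(2M^2)$. So, with probability at least $1/2$, no chosen bay lies on the path of another traveler. The schedule is then collision-free.
\end{proof}

\paragraph{Scales and Chains.} We maintain a {\em scale}, which is a subsequence $Z_1,\dots,Z_N$ of $Y_1,\dots,Y_{L-1}$. Its members are the {\em levels}. Thus $\cl(Z_i)\subseteq Z_{i+1}$, and $\cl(Z_N)$ contains no station. To {\em thin} is to pass to a subsequence of the levels and renumber. All sequences indexed by the levels are thinned with them.

Each thinning below deletes boundedly many levels, keeps a constant fraction of them, or applies the finite Ramsey theorem for pairs with boundedly many colors. The number of thinnings is bounded by a computable function of $M$. We can therefore compute an $L$ so large that $N\ge4M+4$ throughout. This defines $L(M)$.

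\begin{definition}[{\bf Chain}]
A {\em chain} is a sequence of bays $c(1)\prec\dots\prec c(N)$ with $c(i)\in\cl(Z_i)$. Its {\em tube} is $\{u: c(1)\preceq u\preceq c(N)\}$. Two chains $c,d$ are {\em linked} if $c(i)\prec d(j)$ and $d(i)\prec c(j)$ for all $i<j$. They are {\em separated} if their tubes are disjoint.
\end{definition}

Being linked is a finite version of the equivalence of rays that defines the ends of an infinite directed graph~\cite{Zuther}. Note that a path between two vertices of a tube stays in the tube.

\begin{observation}\label{obs:ramsey}
After thinning, any two given chains are linked or separated. Both properties survive further thinning.
\end{observation}

\begin{proof}
Color each pair $i<j$ by the truth values of $c(i)\preceq d(j)$ and $d(i)\preceq c(j)$, and thin to one color. If both are true, keep every second level to get linked chains. Otherwise, say $c(1)\not\preceq d(N)$. Then no vertex lies in both tubes.
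\end{proof}

Whenever a new chain appears, we apply Observation~\ref{obs:ramsey} to it and each chain in use. Being linked is then an equivalence relation. Indeed, if $d$ is linked with both $c$ and $e$, then $d(2)$ lies in the tubes of $c$ and $e$, so these are not separated.

\paragraph{The Invariant.} Consider a moment between two slides of the guide. A traveler $z$ that has departed and not yet arrived is {\em in transit}, and $x_z$ denotes its current station. For each such $z$ we maintain a {\em route} $R_z$. This is a path through $x_z$ that agrees with $P_z$ from $x_z$ on. The part of $R_z$ up to $x_z$ is the {\em tether} $T_z$. It leads from the position of $z$ in the new schedule to its position in the guide. We use the following notation.
\begin{itemize}
\item $a_z(i)$ is the last vertex of $T_z$ in $Z_i$, if there is one.
\item $\Phi_z$ is the set of bays of $T_z$ after $a_z(N)$. It contains $x_z$ and avoids $Z_N$.
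\item $B_z$ is the set of bays of $R_z$ other than the stations that are skippable on $R_z$.
\item $y$ is {\em beyond} $z$ if $x_y$ follows $x_z$ in a fixed topological order, or if $x_y=x_z$ and $y$ leaves this station first in the guide. This is a linear order.
\item $y\lhd z$ means that $y$ is beyond $z$ and $\Phi_z\subseteq B_y$.
\end{itemize}
Intuitively, $y\lhd z$ says that $z$ has no place where it could let $y$ pass. Our invariant states that the two logs agree so far, and that the following conditions hold.
\begin{description}
\item[(I1)] If $z$ hides, then it does so at the first vertex of $T_z$, the tether avoids $Z_N$, and the witness contains $\cl(Z_N)$.
\item[(I2)] If $z$ is visible, then $a_z$ is a chain. The visible travelers are partitioned into {\em convoys}. Their chains are linked within a convoy and separated across convoys. Each convoy is ordered from rear to front, and its $\rho$-th member $z$ rests at $a_z(\rho)$.
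\item[(I3)] If $z$ is ahead of $y$ in a convoy, then $y\lhd z$ does not hold.
\end{description}

Call a position of the visible travelers {\em regular} if each $z$ rests at a bay of $\cl(Z_N)$ in the tube of $a_z$, and in each convoy these bays strictly increase under $\prec$ from rear to front.

\begin{observation}\label{obs:advance}
We can {\em advance} from one regular position to another without collisions, provided that the new bay of each traveler is reachable from its old one.
\end{observation}

\begin{proof}
Move each convoy front first. A traveler stays in its tube, so it meets no other convoy. The members behind it precede its old bay, and the members ahead of it already follow its new bay.
\end{proof}

Thinning shrinks the tubes and enlarges the sets $\Phi_z$. So it preserves the invariant, if we advance the travelers to the bays that (I2) now prescribes. We always do this tacitly. Likewise, from a regular position that uses only the first $3M+3$ levels, we {\em reset} to (I2) by deleting these levels and advancing.

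\begin{observation}\label{obs:halve}
Let $a_z$ be a chain and let $B$ be a set of bays. After thinning, either $\Phi_z\not\subseteq B$, or $B$ contains all bays of $T_z$ from $a_z(1)$ on. Both alternatives survive further thinning.
\end{observation}

\begin{proof}
If $T_z$ has a bay outside $B$ after $a_z(\lfloor N/2\rfloor)$, keep the levels up to $\lfloor N/2\rfloor$. Otherwise, keep the remaining levels.
\end{proof}

The next lemma sends a traveler towards a chosen bay of its tether.

\begin{lemma}[{\bf Pushing}]\label{lem:push}
Let $z$ be the front member of a convoy, and let $v\in\Phi_z$. We can achieve one of the following, while keeping the invariant and leaving all other travelers in their convoys.
\begin{enumerate}
\item $z$ hides at $v$.
\item $z$ belongs to a convoy that is linked with a chain $q$, where each $q(i)$ is a twin of $v$ over $Z_i$.
\end{enumerate}
The same outcomes, with the full invariant, can be reached if the invariant holds for all other travelers, while $a_z$ has a constant value $b$, $z$ stands at $b$, and $b$ lies in no tube.
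\end{lemma}

\begin{proof}
Suppose that $v$ is wide over some level $F$ in the upper half of the scale. Keep only the levels below $F$, and slide $z$ along its tether to $v$. Up to $a_z(N)$, it moves within its own tube and in front of its convoy, or does not move at all. After that, the tether avoids $Z_N$. So $z$ meets nobody. Let it hide with witness $F$, and delete the part of $R_z$ before $v$.

Otherwise, keep the upper half without its last level. Now $v$ is narrow over all levels, and $v\notin\cl(Z_N)$. By Observation~\ref{obs:closure}, for each $i$ there is a twin $q(i)\in\cl(Z_i)\setminus Z_i$ of $v$ over $Z_i$ with $q(i)\to_{Z_i}v$.

\smallskip
\noindent{\bf The new route.} For $i<N$, take a path that witnesses $q(i)\to_{Z_i}v$. It starts in $Z_{i+1}$, so it has a last vertex $u$ in $Z_{i+1}$. Then $u\to_{Z_{i+1}}v$, and therefore $u\to_{Z_{i+1}}q(i+1)$. This shows that $q(i)\to_{Z_i}q(i+1)$. In particular, $q$ is a chain.

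Let $R^*$ consist of these paths from $q(1)$ to $q(N)$, a path that witnesses $q(N)\to_{Z_N}v$, and the part of $R_z$ after $v$. Between $q(i)$ and $x_z$, the path $R^*$ avoids $Z_i$. So for $i\ge2$, its last vertex $a^*(i)$ in $Z_i$ before $x_z$ satisfies
\[
q(i-1)\preceq a^*(i)\prec q(i).
\]
After we keep only the even levels, $a^*$ is a chain linked with $q$. If it is also linked with the convoy of $z$, then the second outcome holds and we change nothing. Otherwise, $z$ adopts the route $R^*$ and joins the convoy $\mathcal K$ linked with $a^*$, which may be empty so far.

\smallskip
\noindent{\bf The place in the convoy.} In this paragraph, all notation for $z$ refers to $R^*$. Apply Observation~\ref{obs:halve} to $z$ and $B_y$ for every $y\in\mathcal K$. Insert $z$ directly ahead of the frontmost $g\in\mathcal K$ with $z\lhd g$, or at the rear if there is no such $g$. Then (I3) can fail only if $y\lhd z$ for some $y$ that equals $g$ or is behind $g$. In that case, $y$ is beyond $z$ and $z$ is beyond $g$. So $y\neq g$, and $y$ is beyond $g$.

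The bays of $\Phi_g$ lie on $R^*$, since $z\lhd g$. They come after $a_g(N)\succ a_z(1)$, and not after $x_g\preceq x_z$. As $\Phi_z\subseteq B_y$, the second alternative of Observation~\ref{obs:halve} holds, and it gives $\Phi_g\subseteq B_y$. Hence $y\lhd g$, which contradicts (I3) for $\mathcal K$.

\smallskip
\noindent{\bf The motion.} Let $h=M+1$, so that all visible travelers rest in $Z_h$. Advance each member $y$ of $\mathcal K$ that is to be ahead of $z$ from $a_y(\rho)$ to $a_y(h+\rho)\succ q(h)$. Then $z$ follows its old tether to its last vertex $u$ in $Z_h$, meeting nobody as above. We have $u\to_{Z_h}v$, so $u\to_{Z_h}q(h)$, and $z$ continues along such a path. This avoids the travelers that stayed in $Z_h$, as well as those that now rest after $q(h)$. The position is regular for the new convoys, and we reset.
\end{proof}

\begin{lemma}\label{lem:step}
The next slide of the guide can be simulated so that the invariant is maintained.
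\end{lemma}

\begin{proof}
Let the traveler $\ell$ slide from $x$ to $x'$. If $\ell$ is departing, put $R_\ell=P_\ell$. We first note the following for every other traveler $z$ in transit.
\begin{quote}
$(\ast)$ If $\ell$ is in transit and beyond $z$ after the slide, and $x_z\in B_\ell$, then $x_z\preceq x$. In particular, $\ell$ was beyond $z$ before the slide.
\end{quote}
Indeed, $x_z$ lies on $R_\ell$ and not after $x'$. If $x\prec x_z$, then $x_z=x'$, since the slide has no interior station. So $\ell$ arrives at $x_z$ after $z$ and leaves before $z$. As the guide is orderly, $x_z$ is skippable on $P_\ell$, and hence on $R_\ell$. This contradicts $x_z\in B_\ell$.

By keeping one half of the scale, we may assume that the slide either avoids $Z_N$ or meets $Z_1$. In the first case, it is neither a departure nor an arrival, and we only extend $T_\ell$. This can only enlarge $\Phi_\ell$, and makes no further traveler beyond $\ell$. Together with $(\ast)$, this shows that $\lhd$ gains no pair. So the invariant is maintained.

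From now on, the slide meets $Z_1$. Let $a'(i)$ be its last vertex in $Z_i$. After thinning, $a'$ is either constant or a chain. In the latter case it is separated from the old chain of $\ell$, if there is one, because $a_\ell(N)\prec x$. Let $Q$ be the part of $R_\ell$ up to $x'$, with all skippable interior stations bypassed. Let $B\subseteq B_\ell$ be the set of bays of $Q$ other than $x'$.

Call a chain $s$ {\em avoidable} if, for each $i$, we have $s(i)\notin Z_i$ and
\[
u\to_{Z_i\cup\{s(i)\}}w\quad\text{for all vertices $u,w$ that are consecutive among the $Z_i$-vertices of $Q$.}
\]
If $v\notin B$, then $v$ is not an interior vertex of $Q$. So a chain of twins of $v$, as in Lemma~\ref{lem:push}, is avoidable.

\medskip
\noindent{\bf Stage 1: Clearing.} In this stage, the invariant still refers to the moment before the slide. Call a convoy {\em harmless} if at least one of the following holds.
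\begin{itemize}
\item[(a)] It is linked with an avoidable chain.
\item[(b)] It is linked with $a'$.
\item[(c)] $\ell$ is visible, and either $\ell$ is its front member or one of its members $z$ has $a_z(N)\prec a_\ell(1)$.
\end{itemize}
While some convoy is not harmless, take its front member $z$, and apply Observation~\ref{obs:halve} to $z$ and $B$. If there is a bay $v\in\Phi_z\setminus B$, apply Lemma~\ref{lem:push} to it. Afterwards $z$ hides or belongs to a convoy that satisfies (a).

Otherwise, $B$ contains $x_z$ and the chain $a_z$. As $x_z$ is a station in $B$, it lies on $T_\ell$, and so $\ell$ is beyond $z$. The chain $a_z$ then lies on $T_\ell$ too. Hence $\ell$ is visible, $a_z(N)\preceq a_\ell(N)$, and $\ell\lhd z$. By (I3), $\ell$ is not in the convoy of $z$. The two chains are thus separated and lie on one path, which forces $a_z(N)\prec a_\ell(1)$. So the convoy now satisfies (c).

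Harmless convoys remain harmless, and each round reduces the number of travelers in the other convoys. After at most $M$ rounds, all convoys are harmless.

\medskip
\noindent{\bf Stage 2: Passing.} For each convoy that satisfies neither (b) nor (c), select an avoidable chain linked with it. Thin so that each selected chain lies entirely on $Q$ or entirely off $Q$. If $a'$ is constant, thin also so that its value lies in no tube. This is possible because the two halves of a chain have disjoint tubes.

Let $s$ be a selected chain on $Q$. We have $s(1)\preceq a'(2)$, because $s(1)\in Z_2$. The tube of $s$ is disjoint from the part of $Q$ between $a'(1)$ and $a'(N)$. Hence $s(N)\prec a'(1)$. For $i\ge2$, the bay $s(i)$ thus lies between two consecutive $Z_i$-vertices of $Q$, the first of which is not before $s(i-1)$. Let $Q_i$ be obtained from $Q$ by joining these two vertices by a path whose interior avoids $Z_i\cup\{s(i)\}$. Delete the first level. By Ramsey's theorem, we can thin so that one of the following holds for $s$:
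\[
\text{(A) } s(j)\in V(Q_i)\text{ for all }i<j,\qquad\qquad \text{(B) } s(j)\notin V(Q_i)\text{ for all }i<j.
\]

After all this thinning, let $b=a'(1)$ and $h=M+2$. We advance the $\rho$-th member $z$ of each convoy as follows, except that $\ell$ and the members behind it do not move.
\begin{itemize}
\item If the convoy is linked with $a'$, then $z$ goes to $a_z(\rho+1)\succ b$.
\item If its selected chain $s$ is off $Q$, then $z$ goes to $s(\rho+1)\in Z_h$.
\item If its selected chain $s$ is on $Q$, then $z$ goes to $s(h+2\rho)$.
\end{itemize}
All other visible travelers that have not moved precede the position of $\ell$.

Next, we modify $Q$ for each selected chain $s$ on it. In case (A), for each $i=h+2\rho$ with $\rho\in[M]$, we replace the part between $s(i-1)$ and $s(i+1)$ by the corresponding part of $Q_i$. In case (B), we use the single detour of $Q_h$. Either way, the result avoids all bays $s(h+2\rho)$, and contains no vertex of $Z_h\setminus V(Q)$.

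The changes made for $s$ lie between $s(h-1)$ and the first $Z_h$-vertex of $Q$ after $s(N)$. That vertex comes no later than $b$, and no later than the first bay of any later chain on $Q$. So the changes for different chains are independent, and those for $s$ do not touch the bays of any other selected chain. They also keep the position of $\ell$ on the path. Indeed, this position is the start of $Q$, or precedes $s(h-1)$, or is a $Z_h$-vertex after $s(N)$.

Therefore $\ell$ can slide to $b$ along the modified path without meeting a visible traveler. If $\ell$ was hiding, then (I1) shows that this slide satisfies the conditions on its witness.

\medskip
\noindent{\bf Stage 3: Settling.} We now let the guide perform its slide, and remove $\ell$ from its old convoy. If $b$ is a sink gate, then $\ell$ has arrived, and we reset.

If $a'$ is a chain, then it is the new $a_\ell$. We put $\ell$ at the rear of the convoy linked with it, or in a new convoy. Every other member $z$ of that convoy has $x\preceq b\prec a_z(2)\prec x_z$. By $(\ast)$, $\ell\lhd z$ fails, so (I3) holds. The position is regular, and we reset.

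In the remaining case, $a_\ell$ is constant and $b$ lies in no tube. We reset the other travelers and apply the last sentence of Lemma~\ref{lem:push} to $\ell$ and $v=x'$.

Only $\ell$ departs or arrives during these stages, and it does so exactly if it does so in this slide of the guide. So the logs agree.
\end{proof}

The invariant holds initially, when nobody is in transit. We apply Lemma~\ref{lem:step} to all slides of the guide. Every hiding ends in Stage 2 of some slide of the hidden traveler, so there are at most $M$ hidings. Visible travelers rest only in $Y_L$. By Lemma~\ref{lem:unhide}, this proves Lemma~\ref{lem:reroute}.\qed

\subsection{Conclusion of the Proof}

Let $\FF_0$ be the family of terminal components. Given $\FF_t$, let $M=k(|\FF_t|+m)$, and compute $Y_{L(M)}$ in $D_{\FF_t}$. Obtain $\FF_{t+1}$ by adding to $\FF_t$ the components that correspond to the bays of this set. The size of $\FF_{m+1}$ is bounded by a computable function of $k$, and this family is found in time $f(k)\cdot n^{\OO(1)}$.

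\begin{lemma}\label{lem:family}
Every yes-instance has a plan that stops only in members of $\FF_{m+1}$.
\end{lemma}

\begin{proof}
Take a plan from Lemma~\ref{lem:stops}, and let $\mathcal S$ be the family of components in which it stops. As $|\mathcal S|\le m$, there is $t\in\{0,\dots,m\}$ such that $\FF_{t+1}\setminus\FF_t$ is disjoint from $\mathcal S$.

Regard each trip of an agent from one member of $\FF_t$ to the next as a traveler in $D_{\FF_t}$. Its path goes through the bays of all components that it visits, and is cut at those in $\mathcal S$. The moves of each slide are consecutive in the plan, so we get a schedule. An agent leaves each component at most once, so there are at most $M$ slides. Suppose that $y$ enters a component after $z$ and leaves it before $z$. Deleting all other agents shows that the corresponding bypass arc exists. So the schedule is orderly. By the choice of $t$, Lemma~\ref{lem:reroute} applies.

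We turn the resulting collision-free schedule into a plan. Since the log is unchanged, each member of $\FF_t$ sees the same agents enter and leave through the same ports in the same order. Hence we can take it through its original sequence of states, rearranging its agents before each slide and once more at the end. Every other component holds at most one resting agent, which can move freely within it. A slide through a bay crosses an empty component. A slide along a bypass arc crosses a component that is empty or whose resident can let it pass. All resting agents are in members of $\FF_{t+1}$, so the plan stops nowhere else.
\end{proof}

\begin{theorem}\label{thm:main}
{\sc Directed MAPF} with $k$ agents, with or without rotations, can be solved in time $f(k)\cdot n^{\OO(1)}$ for a computable function $f$.
\end{theorem}

\begin{proof}
Compute $\FF=\FF_{m+1}$. Build a graph whose vertices are the tuples of states of the members of $\FF$. Its arcs are defined as follows. Let $u$ and $u'$ lie in distinct members $C$ and $C'$ of $\FF$, and suppose that some path from $u$ to $u'$ has no interior vertex in a member of $\FF$. If $(p,\beta)$ is in the profile of $u$ and $(p,\beta')$ is in the profile of $u'$, then the states of $C$ and $C'$ may change from $(\beta,\beta'-p)$ to $(\beta-p,\beta')$.

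The size of this graph is bounded by a computable function of $k$, and Lemma~\ref{lem:states} lets us construct it within the stated time. A path from the tuple of $\init$ to the tuple of $\fin$ yields a plan. By Lemma~\ref{lem:family}, every yes-instance has such a path.
\end{proof}

\section{W[1]-Hardness for Snakes on Directed Graphs}\label{sec:hard}

In this section, we show that Theorem~\ref{thm:main} is unlikely to extend to snakes of size two. In {\sc Grid Tiling with $\le$}, we are given a set $S_{i,j}\subseteq[d]^2$ for each {\em cell} $(i,j)\in[\kappa]^2$. We ask for pairs $(a_{i,j},b_{i,j})\in S_{i,j}$ with $a_{i,j}\le a_{i+1,j}$ and $b_{i,j}\le b_{i,j+1}$ wherever these are defined.

\begin{proposition}[{\cite[Chapter 14]{Cygan}}]\label{prop:tiling}
{\sc Grid Tiling with $\le$} is W[1]-hard with respect to $\kappa$. Unless ETH fails, it cannot be solved in time $f(\kappa)\cdot d^{o(\kappa)}$ for any computable $f$.
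\end{proposition}

\subsection{Construction of the Reduction Function}

\paragraph{Tracks.} A {\em track} has vertices $z_0,\dots,z_d,w_1,\dots,w_d$, and arcs $z_{c-1}\to w_c\to z_c\to z_{c-1}$ for $c\in[d]$. So a walk up the track passes through the vertices $w_c$, whereas a walk down does not need them. Each cell has two tracks $A_{i,j}$ and $B_{i,j}$. For each $(a,b)\in S_{i,j}$, we add a {\em selection arc} from $w_a$ of $A_{i,j}$ to $w_b$ of $B_{i,j}$.

A {\em compared pair} is a pair $(X,Y)$ of the form $(A_{i+1,j},A_{i,j})$ or $(B_{i,j+1},B_{i,j})$. For each compared pair and each $c\in[d]$, we add an arc from $z_{c-1}$ of $X$ to $z_c$ of $Y$.

\paragraph{Snakes.} An {\em entry} is a new path on eight vertices with an arc from its last vertex to a track. An {\em exit} is such a path with an arc from a track to its first vertex. The following snakes start at the beginning of their entries and must finish at the end of their exits. Two snakes that share a path stand one directly behind the other.
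\begin{itemize}
\item Each cell has a {\em selector} and a {\em first sweeper}. They share an entry to $z_d$ of $A_{i,j}$, with the selector in front. The first sweeper has its own exit from $z_0$ of $A_{i,j}$.
\item Each cell has a {\em second sweeper} with its own entry to $z_d$ of $B_{i,j}$. It shares an exit from $z_0$ of $B_{i,j}$ with the selector, and must finish in front of the selector.
\item Each compared pair $(X,Y)$ has a {\em tester}, with its own entry to $z_0$ of $X$ and its own exit from $z_d$ of $Y$.
\end{itemize}

\paragraph{Guards.} Each tester should run after the first sweepers of its two cells and before their second sweepers. Like Nebel~\cite{Nebel}, we enforce an order by means of blocking initial and final positions. To make $\sigma$ run before $\tau$, pick a vertex $g_1$ on the entry of $\tau$ and a vertex $g_3$ on the exit of $\sigma$, neither of which belongs to an initial or final position so far. Add a new vertex $g_2$ with arcs $g_1\to g_2\to g_3$. Finally, add a {\em guard} snake that must get from $(g_2,g_1)$ to $(g_3,g_2)$.

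The construction takes polynomial time and has $\OO(\kappa^2)$ snakes, all of size two.

\subsection{The Correctness of the Construction}

\begin{observation}\label{obs:test}
Let $(X,Y)$ be a compared pair. There is a walk within $X\cup Y$ from $z_0$ of $X$ to $z_d$ of $Y$ that avoids $w_a$ of $X$ and $w_{a'}$ of $Y$ if and only if $a'\le a$.
\end{observation}

\begin{proof}
In $X$, the walk can reach $z_0,\dots,z_{a-1}$ and no other $z$-vertex. So it can enter $Y$ at $z_c$ exactly for $c\in[a]$. From there, it can reach $z_d$ exactly if $c\ge a'$.
\end{proof}

\begin{lemma}\label{lem:reduction}
The constructed instance is a yes-instance if and only if the tiling instance is.
\end{lemma}

\begin{proof}
$(\Leftarrow)$ Each selector moves down its $A$-track and stops on the selection arc of the chosen pair. Then the following snakes go to their final positions, one at a time and in this order: the first sweepers, the guards on the entries of the testers, the testers, the remaining guards, the second sweepers, and the selectors. On the tracks, the sweepers use only $z$-vertices. The testers get through by Observation~\ref{obs:test}.

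$(\Rightarrow)$ No arc enters an entry or leaves an exit. Arcs between tracks decrease $i$, decrease $j$, or lead from $A_{i,j}$ to $B_{i,j}$. So each sweeper stays on its own track, each tester uses only its two tracks, and each selector uses only $A_{i,j}$ and $B_{i,j}$. Let $(a_{i,j},b_{i,j})$ be the pair of the unique selection arc that the selector uses.

A guard moves exactly once. Before that move it blocks the entry of $\tau$, and after that move it blocks the exit of $\sigma$. Hence the head of $\sigma$ leaves the tracks before the head of $\tau$ enters them.

Once the head of a snake has visited a $z$-vertex of a track, and until the head leaves that track, define the {\em index} of the snake as that of the $z$-vertex it visited last. The snake still occupies this vertex, and a move changes the index by at most one. So two snakes cannot change the order of their indices.

The first sweeper enters $A_{i,j}$ at index $d$ after the selector. Thus it cannot reach index $0$ before the selector is on its selection arc. The next move of the selector gives it an index on $B_{i,j}$. If this move came before the second sweeper entered at index $d$, then the selector would reach their common exit first, which is impossible. Therefore the selector stands on its selection arc from before the first sweeper leaves until after the second sweeper enters.

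By the guards, while the head of a tester is on the tracks, the selectors of both of its cells stand on their selection arcs. Observation~\ref{obs:test} now gives all the required inequalities.
\end{proof}

From Lemma~\ref{lem:reduction} and Proposition~\ref{prop:tiling}, we obtain the following.

\begin{theorem}\label{thm:hard}
{\sc Multi-Snake Game} on directed graphs is W[1]-hard with respect to $k$, even if all snakes have size two. Unless ETH fails, it cannot be solved in time $f(k)\cdot n^{o(\sqrt k)}$ for any computable $f$.
\end{theorem}

\section{FPT Algorithm for Snakes on Undirected Graphs}\label{sec:undirected}

In this section, $G$ is undirected, and $T$ is the set of {\em terminals}, the vertices that occur in $\init$ or $\fin$. A {\em minor} of the instance is an instance with the same $\init$ and $\fin$ that is obtained by deleting edges, deleting non-terminals, and contracting edges between non-terminals. Thus each of its vertices corresponds to a connected {\em branch set} in $G$, which is a singleton for a terminal.

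The first lemma extends an argument that~\cite{GSZ} gives for one snake.

\begin{lemma}\label{lem:lift}
If a minor of an instance is a yes-instance, then so is the instance.
\end{lemma}

\begin{proof}
It suffices to undo the contraction of an edge $uv$ into a vertex $w$. For each snake, consider the walk formed by its initial body followed by the vertices visited by its head. Replace each occurrence of $w$ by one of $u$, $v$, $uv$ and $vu$, so as to get a walk in $G$. Simulate each move by the corresponding one or two moves.

For every $j$, the last $j$ vertices of the new walk project into the last $j$ vertices of the old walk. So a snake of size $s$ never enters another snake or one of its own last $s-1$ vertices. The final body does not contain $w$, so it is unchanged.
\end{proof}

A {\em $q$-colorful graph} has a subset of $[q]$ at each vertex. Its {\em colorful minors} are obtained by deleting vertices, edges and colors, and by contracting edges while uniting the two color sets. The first result below is derived in~\cite{PTW} from a theorem of Robertson and Seymour~\cite{RS}.

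\begin{proposition}[\cite{RS,PTW}]\label{prop:wqo}
In every infinite sequence of $q$-colorful graphs, some graph is a colorful minor of a later one.
\end{proposition}

\begin{proposition}[{\cite[Theorem 3.1]{GKMW}}]\label{prop:topo}
Let the graphs $H$ and $G$ share a vertex set $T$. One can decide in time $f(|V(H)|)\cdot n^3$, for a computable $f$, whether $G$ contains a subdivision of $H$ in which every vertex of $T$ represents itself.
\end{proposition}

Call $b\ge k$ {\em sufficient} if every yes-instance with parameter $k$ has a minor on at most $b$ vertices that is a yes-instance. Arguments by well-quasi-ordering usually give such a bound only non-constructively~\cite{FL}. Here it can be computed.

\begin{lemma}\label{lem:bound}
A sufficient $b$ exists and can be computed from $k$.
\end{lemma}

\begin{proof}
Suppose that none exists. Then there are yes-instances with strictly increasing numbers of vertices, none of which has a yes-instance on fewer vertices as a minor. Infinitely many of them agree, up to renaming, on $G[T]$, $\init$ and $\fin$. In these, color each vertex of $G-T$ by its set of neighbors in $T$. By Proposition~\ref{prop:wqo}, one instance is a minor of a later one, a contradiction.

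Now suppose that $b\ge k$ has the required property for all yes-instances on at most $2b$ vertices. This can be checked by brute force, so it remains to show that such a $b$ is sufficient. We use induction on the length of a plan. For the empty plan, $k$ vertices suffice. Otherwise, let the last move lead from a configuration $X$ to $\fin$ and put a head on $u$. By induction, $\langle G,\init,X\rangle$ has a minor $H$ on at most $b$ vertices that is a yes-instance.

We make $\{u\}$ a branch set. If $u$ is in no branch set, we add it. Otherwise, let $W$ be its branch set. Take a minimal tree in $G[W]$ that contains $u$ and the ends in $W$ of the at most $b-1$ edges that realize the edges of $H$ at $W$. Replace $W$ by $\{u\}$ and the at most $b-1$ parts that remain when $u$ is deleted from this tree.

Let $H'$ be the graph on the resulting at most $2b$ branch sets, with all edges that $G$ provides. Then $H$ is a minor of $\langle H',\init,X\rangle$. By Lemma~\ref{lem:lift}, $X$ is reachable in $H'$, and one more move reaches $\fin$. So $\langle H',\init,\fin\rangle$ is a yes-instance on at most $2b$ vertices, and it is a minor of the given instance. The assumption on $b$ completes the induction.
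\end{proof}

\begin{theorem}\label{thm:undirected}
{\sc Multi-Snake Game} on undirected graphs can be solved in time $f(k)\cdot n^3$ for a computable function $f$.
\end{theorem}

\begin{proof}
Compute a sufficient $b$. List all yes-instances $\langle H,\init,\fin\rangle$ on at most $2b^2$ vertices with $H[T]=G[T]$. For each of them, use Proposition~\ref{prop:topo} to look for a subdivision of $H-E(H[T])$ in $G$ that fixes $T$. Accept if one is found.

If we accept, then contracting each subdivided edge towards a non-terminal end shows that $H$ is a minor of the instance. So the answer is correct by Lemma~\ref{lem:lift}.

Conversely, a yes-instance has a minor on at most $b$ vertices that is a yes-instance. Realize each of its edges by one edge of $G$. Shrink each branch set to a minimal tree that contains the ends of these edges, and suppress the other vertices of degree two in the tree. Each tree retains at most $2b$ vertices. Together with the edges of $G[T]$, this gives a graph $H$ that is on our list by Lemma~\ref{lem:lift}, and for which the test succeeds.
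\end{proof}

\section{Conclusion and Directions for Future Research}

We determined the parameterized complexity of solvability for several point robots and several snakes, on directed and on undirected graphs. One-way roads and long bodies each make moves irreversible, yet each alone leaves the problem FPT. Together they make it W[1]-hard, already for bodies of size two.

Several questions remain. Our proof of Theorem~\ref{thm:main} gives a non-elementary function $f$, and our proof of Theorem~\ref{thm:undirected} gives no explicit bound. Can either problem be solved in time $2^{k^{\OO(1)}}n^{\OO(1)}$? The tracks in Section~\ref{sec:hard} contain cycles, so the case of snakes on acyclic graphs is open. Finally, it would be interesting to know whether the rerouting lemma extends to robots that change their environment, for example by pushing boxes.

\begin{thebibliography}{99}\small

\bibitem{Ardizzoni} S.~Ardizzoni, I.~Saccani, L.~Consolini, and M.~Locatelli, {\em Multi-agent path finding on strongly connected digraphs}, in IEEE CDC, 2022.

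\bibitem{Botea} A.~Botea, D.~Bonusi, and P.~Surynek, {\em Solving multi-agent path finding on strongly biconnected digraphs}, J. Artif. Intell. Res., 62 (2018).

\bibitem{Bousquet} N.~Bousquet, R.~El Sabeh, A.~E. Mouawad, and N.~Nishimura, {\em On the complexity of the single-move labeled token routing problem}, arXiv:2610.09084, 2026.

\bibitem{Chen} Z.~Chen, J.~Li, D.~Harabor, P.~J. Stuckey, and S.~Koenig, {\em Multi-train path finding revisited}, in SoCS, 2022.

\bibitem{Cygan} M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh, {\em Parameterized Algorithms}, Springer, 2015.

\bibitem{BO} M.~De Biasi and T.~Ophelders, {\em The complexity of Snake and undirected NCL variants}, Theor. Comput. Sci., 748 (2018).

\bibitem{Deligkas} A.~Deligkas, E.~Eiben, R.~Ganian, I.~Kanj, and M.~S. Ramanujan, {\em Parameterized algorithms for coordinated motion planning: Minimizing energy}, in ICALP, 2024.

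\bibitem{EGK} E.~Eiben, R.~Ganian, and I.~Kanj, {\em The parameterized complexity of coordinated motion planning}, in SoCG, 2023.

\bibitem{EGKR} E.~Eiben, R.~Ganian, I.~Kanj, and M.~S. Ramanujan, {\em A minor-testing approach for coordinated motion planning with sliding robots}, in SoCG, 2025.

\bibitem{FL} M.~R. Fellows and M.~A. Langston, {\em Nonconstructive tools for proving polynomial-time decidability}, J. ACM, 35 (1988).

\bibitem{Fioravantes} F.~Fioravantes, D.~Knop, J.~M. K\v{r}i\v{s}\v{t}an, N.~Melissinos, and M.~Opler, {\em Exact algorithms and lowerbounds for multiagent path finding: Power of treelike topology}, in AAAI, 2024.

\bibitem{FHW} S.~Fortune, J.~Hopcroft, and J.~Wyllie, {\em The directed subgraph homeomorphism problem}, Theor. Comput. Sci., 10 (1980).

\bibitem{GKMW} M.~Grohe, K.~Kawarabayashi, D.~Marx, and P.~Wollan, {\em Finding topological subgraphs is fixed-parameter tractable}, in STOC, 2011. arXiv:1011.1827.

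\bibitem{GSZ} S.~Gupta, G.~Sa'ar, and M.~Zehavi, {\em The parameterized complexity of motion planning for snake-like robots}, J. Artif. Intell. Res., 69 (2020). arXiv:1903.02445.

\bibitem{KMS} D.~Kornhauser, G.~Miller, and P.~Spirakis, {\em Coordinating pebble motion on graphs, the diameter of permutation groups, and applications}, in FOCS, 1984.

\bibitem{MZ} H.~Molter and M.~Zehavi, {\em Collision-free movement on grids and beyond}, arXiv:2609.31099, 2026.

\bibitem{Nebel} B.~Nebel, {\em The computational complexity of multi-agent pathfinding on directed graphs}, Artif. Intell., 328 (2024). Preliminary versions in ICAPS 2020 (arXiv:1911.04871) and ICAPS 2023 (arXiv:2210.04590).

\bibitem{PTW} E.~Protopapas, D.~M. Thilikos, and S.~Wiederrecht, {\em Colorful minors}, arXiv:2507.10467, 2025.

\bibitem{RS} N.~Robertson and P.~Seymour, {\em Graph minors XXIII. Nash-Williams' immersion conjecture}, J. Combin. Theory Ser. B, 100 (2010).

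\bibitem{Slivkins} A.~Slivkins, {\em Parameterized tractability of edge-disjoint paths on directed acyclic graphs}, SIAM J. Discrete Math., 24 (2010).

\bibitem{WG} Z.~Wu and S.~Grumbach, {\em Feasibility of motion planning on acyclic and strongly connected directed graphs}, Discrete Appl. Math., 158 (2010).

\bibitem{Zuther} J.~Zuther, {\em Ends in digraphs}, Discrete Math., 184 (1998).

\end{thebibliography}

\end{document}
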